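# The symmetry energy slope and the deconfinement phase transition: a general ordering theorem and bounds on the quark core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that increasing the symmetry energy slope $L$ lowers the critical chemical potential and pressure of deconfinement whenever the transition occurs above 1.2 times the saturation density. The result holds for every quark equation of state and for a broad class of relativistic mean-field models. It extends to the edge of the pure quark core when a mixed phase is present. Within this class the threshold cannot be lowered below 1.17, and below saturation the correlation can reverse. We also show that the quark cores with 99% of the stellar mass reported for $L=116$ MeV are not solutions of the model in which they were found: its critical pressure is at least 18 times the reported value. With the corrected bound, quarks carry less than 92% of the mass of PSR J0740+6620.

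## I. Introduction

Two open questions connect nuclear physics with neutron stars. One is whether massive stars contain deconfined quarks [1]. The other is the value of the symmetry energy slope, for which CREX suggests $0<L<51$ MeV and PREX-II suggests $76<L<165$ MeV [2].

The two questions are related. Isovector interactions have long been known to shift the deconfinement point [3,4]. Lopes, Menezes and Pelicer [5] varied $L$ from 44 to 116 MeV in one hadronic parametrization matched to a vector MIT bag model. They found that the critical chemical potential $\mu_0$ and pressure $p_0$ decrease with $L$, and that the quark core reaches 99% of the stellar mass. A chiral model gives the same trend in $\mu_0$ [6], and mixed phases have been studied in refs. [7–10]. These results are numerical and refer to particular models. To our knowledge, the correlation has not been proved and its range of validity has not been determined.

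In this work we prove the correlation without specifying the quark phase. The main step (Theorem 1) is that the full mean-field energy increases with $L$ at every nonzero asymmetry once the density reaches $1.2n_0$. No parabolic approximation is used. Theorem 2 then orders the transition points. Next we apply these results to the model of ref. [5] and correct its results for $L\ge100$ MeV. Finally, Theorem 3 bounds the mass of the quark core.

Every number not quoted from the literature is a hand evaluation of a formula given below.

## II. Formalism

We use the Lagrangian of ref. [5]. It contains nucleons, the $\sigma$, $\omega$ and $\rho$ mesons, a self-interaction $U(\sigma)$, an $\omega\rho$ coupling $\Lambda$ [11], and the $\delta$ meson [12,13]. Let $C_i=(g_i/m_i)^2$, $n=n_n+n_p$ and $n_3=n_n-n_p$. By isospin symmetry we may take $n_3\ge0$.

With $k(\nu)=(3\pi^2\nu)^{1/3}$, $E=\sqrt{k^2+m^2}$ and $\gamma(\nu,m)=m/E$, define

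$$K(n,m)=\int_0^nE\,d\nu=\frac{1}{8\pi^2}\Big[kE(2k^2+m^2)-m^4\ln\frac{k+E}{m}\Big],\tag{1}$$

$$n_s(n,m)=\partial_mK=\int_0^n\gamma\,d\nu=n\,\phi(k/m),\qquad A(n,m)=\partial_mn_s=\int_0^n\frac{k^2}{E^3}\,d\nu .$$

Here $\phi(x)=3\int_0^1t^2(1+x^2t^2)^{-1/2}dt$. Jensen's inequality gives $\phi(x)\ge(1+3x^2/5)^{-1/2}$. Since $\gamma$ is convex in $\nu$,

$$\gamma(n/2,m)\,n_3\le\int_{n_p}^{n_n}\gamma(\nu,m)\,d\nu\le\phi\big(k(n)/m\big)\,n_3 .\tag{2}$$

Write $s=g_\sigma\sigma_0$, $d=g_\delta|\delta_0|$, $m=M_N-s$, $C_\omega w=g_\omega\omega_0$ and $V(s)=s^2/2C_\sigma+U$. Eliminating the $\rho$ field, the mean-field energy density is

$$\epsilon=\min_{0\le s\le M_N,\ d}\Big[K(n_n,m-d)+K(n_p,m+d)+V(s)+\frac{d^2}{2C_\delta}\Big]+\max_{w\ge0}F+\epsilon_{\rm lep},\tag{3}$$

$$F=C_\omega\Big(nw-\frac{w^2}{2}\Big)+\frac{C_\rho n_3^2}{8(1+\tau)},\qquad\tau=2\Lambda C_\rho C_\omega^2w^2 .$$

As usual, the energy is a maximum with respect to the time components of the vector fields.

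Symmetric matter does not depend on the isovector couplings. At saturation we denote its field by $s_0$, its effective mass by $m_0$, and its Fermi momentum by $k_0$. We set

$$z=k_0^2/m_0^2,\qquad\gamma_0=(1+z)^{-1/2},\qquad A_0=2A(n_0/2,m_0).$$

Following ref. [5], we vary $L$ at fixed symmetry energy $S_0$ along two branches. They meet at $\Lambda=C_\delta=0$, where we write $C_\rho=C$ and $L=L_*$.

**The $\omega\rho$ branch** ($C_\delta=0$). Let $\eta=2\Lambda CC_\omega^2n_0^2$. Fixing $S_0$ gives $C_\rho=C/(1-\eta)$, and therefore

$$\frac{C_\rho}{1+\tau}=\frac CD,\qquad D=1+\eta\Big(\frac{w^2}{n_0^2}-1\Big),\qquad L=L_*-\tfrac34Cn_0\eta .\tag{4}$$

**The $\delta$ branch** ($\Lambda=0$). The symmetry energy is [12,13]

$$S=\frac{k^2}{6E}+\frac{C_\rho n}{8}-\frac{C_\delta\gamma^2n}{2(1+C_\delta A_{\rm sym})},$$

where $k$, $E$, $\gamma$ and $A_{\rm sym}=2A(n/2,m)$ refer to symmetric matter. With $\xi=C_\delta/(1+C_\delta A_0)$, fixing $S_0$ gives

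$$C_\rho=C+4\gamma_0^2\xi,\qquad L=L_*+\tfrac32n_0^2\Big[-\xi\,\frac{d\gamma^2}{dn}+\gamma_0^2\xi^2\,\frac{dA_{\rm sym}}{dn}\Big]_{n_0}.\tag{5}$$

We make three assumptions.

- **(H1)** $z\le1/4$. This holds whenever $n_0\le0.17$ fm$^{-3}$ and $m_0\ge0.58M_N$, which covers the empirical ranges used in ref. [5].
- **(H2)** $V'(M_N)>0$, and $V''\ge A_0$ on $[0,s_0]$. In the ranges just given, $A_0<0.01$ fm$^{-2}$.
- **(H3)** On the $\omega\rho$ branch, $C_\rho\le2C_\omega$.

There is no restriction on $C_\delta$. At saturation $dm/dn=-\gamma_0/(V''+A_0)<0$. Both terms in the bracket of eq. (5) are therefore positive, and $L$ increases with $C_\delta$.

For $m>0$ the minimum over $d$ in eq. (3) satisfies $0\le d<m$, as the signs of the derivative at $d=0$ and $d=m$ show. By (H2) the minimum over $s$ is interior. Hence

$$V'(s)=n_s(n_n,m-d)+n_s(n_p,m+d),\qquad \frac d{C_\delta}=n_{s3}\equiv n_s(n_n,m-d)-n_s(n_p,m+d).\tag{6}$$

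The second expression can be rewritten as

$$n_{s3}=\int_{n_p}^{n_n}\gamma(\nu,m)\,d\nu-\int_0^d\big[A(n_n,m-t)+A(n_p,m+t)\big]dt .\tag{7}$$

The pressure of neutral, $\beta$-stable hadronic matter is

$$p_H(\mu;L)=\max\,(\mu n-\epsilon),\tag{8}$$

where the maximum runs over all charge-neutral compositions and densities. The quark pressure $p_Q(\mu)$ is any continuous increasing function that does not depend on $L$.

We work below a fixed chemical potential at which quarks are favored. We define $\mu_0$ as the largest $\mu$ in this range with $p_H\ge p_Q$. This is the Maxwell point at the edge of the quark core. We write $p_0=p_Q(\mu_0)$, and denote the hadronic and quark baryon densities there by $n_c$ and $n_Q$.

## III. Results and discussion

### A. Microscopic results

#### 1. The energy as a function of the slope

**Theorem 1.** *Assume (H1)–(H3), and fix the particle densities with $n_3\ne0$. If $n\ge1.2n_0$, then $\epsilon$ is strictly increasing in $L$ along both branches. If $n<n_0$, it is strictly decreasing in $L$ along the $\omega\rho$ branch.*

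*Proof.* The energy is an extremum of functions that are smooth in the couplings, so it is locally Lipschitz in them. Almost everywhere, its derivative equals the explicit derivative at the extremizing fields. It suffices to find the sign of the latter.

*The $\omega\rho$ branch.* Equation (4) gives

$$\frac{\partial\epsilon}{\partial L}=\frac{n_3^2}{6n_0D^2}\Big(\frac{w^2}{n_0^2}-1\Big).\tag{9}$$

Let $y=w/n$ at the maximum. The inequality $F(w)\ge F(n)$ implies $(1-y)^2\le C_\rho/4C_\omega\le1/2$, so $y>0.29$. Stationarity gives

$$0\le y(1-y)=\frac{C_\rho}{4C_\omega}\,\frac{n_3^2}{n^2}\,\frac{\tau}{(1+\tau)^2}\le\frac18 .\tag{10}$$

Together these require $0.853<y\le1$. Thus $w>n_0$ when $n\ge1.2n_0$, and $w<n_0$ when $n<n_0$. Both claims follow from eq. (9).

*The $\delta$ branch.* Equations (3), (5) and (6) give

$$\frac{\partial\epsilon}{\partial C_\delta}=\frac12\Big[\frac{\gamma_0^2n_3^2}{(1+C_\delta A_0)^2}-n_{s3}^2\Big].\tag{11}$$

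Since $d=C_\delta n_{s3}\ge0$, we must prove

$$n_{s3}+A_0d<\gamma_0n_3 .\tag{12}$$

Define $m_1=m_0(n/1.2n_0)^{1/3}\ge m_0$. Then $k(n)^2/m_1^2=2.4^{2/3}z$ and $k(n/2)^2/m_1^2=1.2^{2/3}z$. We need four inequalities.

(i) $\phi(k(n)/m_1)<\gamma_0$. Taylor's theorem gives

$$\phi(x)\le1-\tfrac3{10}x^2+\tfrac9{56}x^4-\tfrac5{48}x^6+\tfrac{105}{1408}x^8,\qquad\gamma_0\ge1-\tfrac12z+\tfrac38z^2-\tfrac5{16}z^3 .$$

At $x^2=2.4^{2/3}z$ this yields

$$\phi-\gamma_0\le-z(0.0377-0.1415z)-z^3(0.2875-0.77z),$$

which is negative for $z\le1/4$.

(ii) $\phi(k(n/2)/m_1)>\gamma_0$. This follows from the Jensen bound, because $\tfrac35\,1.2^{2/3}<1$.

(iii) $2A(n/2,m_1)\ge A_0$. By scaling, the left side equals $2(n/1.2n_0)^{2/3}A(0.6n_0,m_0)$, and $A$ increases with density.

(iv) $V'(s_0)+A_0m_0<1.2\gamma_0n_0$. With $\phi_0=\phi(\sqrt z)$ we have $V'(s_0)=n_0\phi_0$. Integration by parts gives $A_0m_0=3n_0(\phi_0-\gamma_0)$. Moreover,

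$$\frac{\phi_0}{\gamma_0}=3\int_0^1t^2\sqrt{\frac{1+z}{1+zt^2}}\,dt<3\int_0^1t^2\Big[1+\frac z2(1-t^2)\Big]dt=1+\frac z5 .$$

The left side of (iv) is therefore below $\gamma_0n_0(1+4z/5)\le1.2\gamma_0n_0$.

*Case $m\le m_1$.* By eq. (2) and (i), the first integral in eq. (7) is smaller than $\gamma_0n_3$. For the second integral, note that $k^2/E^3$ decreases with the mass. For $0\le t\le d$,

$$\begin{aligned}A(n_n,m-t)+A(n_p,m+t)&\ge A(n_n,m_1-t)+A(n_p,m_1+t)\\&\ge A(n_n,m_1)-A(n_p,m_1)+A(n_p,m_1-t)+A(n_p,m_1+t)\\&\ge A(n_n,m_1)+A(n_p,m_1)\\&\ge2A(n/2,m_1)\ge A_0 .\end{aligned}$$

The third step uses the arithmetic–geometric mean inequality and

$$[k^2+(m_1-t)^2][k^2+(m_1+t)^2]\le(k^2+m_1^2)^2 .$$

This holds when $t^2\le2(m_1^2-k^2)$, which is satisfied because $t\le m_1$ and $k^2\le m_1^2/2$. The fourth step uses the convexity of $A$ in the density for $k^2\le2m_1^2$. Equation (7) now gives eq. (12).

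*Case $m>m_1$.* Here $s<s_0$. By (ii), $n_s(n_p,m+d)\ge\gamma_0n_p$. Equation (6) and $d<m$ then give

$$n_{s3}+A_0d\le V'(s)+A_0(M_N-s)-2\gamma_0n_p .$$

By (H2), the sum of the first two terms on the right is at most $V'(s_0)+A_0m_0$. By (iv), this is smaller than $\gamma_0n$. Since $n-2n_p=n_3$, eq. (12) follows. ∎

The threshold is within 3% of optimal. Take neutron matter with $\eta=1/2$ and $C_\rho=2C_\omega$, and put $u=n/n_0$ and $x=w/n_0$. Equation (10) becomes

$$u=x+\frac{u^2x}{2(1+x^2)^2}.$$

For $u<2$ the right side increases with $x$. Thus $x\ge1$ requires $u\ge1+u^2/8$, that is, $u\ge4-2\sqrt2>1.17$. Below this density $\partial\epsilon/\partial L<0$.

Theorem 1 also holds for the density-dependent coupling $C_\rho(n)=Ce^{-2a(n/n_0-1)}$ of refs. [8,9], with threshold $n_0$. There it is immediate, because the only $L$-dependent term is $C_\rho(n)n_3^2/8$.

#### 2. The transition point

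**Theorem 2.** *Assume (H1)–(H3). Let $p_Q$ be any quark equation of state (EoS), and let $L_1<L_2$.*

*(a) If $n_c(L_2)\ge1.2n_0$, then $\mu_0(L_2)<\mu_0(L_1)$ and $p_0(L_2)<p_0(L_1)$.*

*(b) If $L_2\le L_*$ and $n_c(L_1)<n_0$, both inequalities are reversed.*

*Proof.* For (a), take the hadronic state at the transition for $L_2$. It has $n_3\neq0$, because $\mu_n-\mu_p=\mu_e>0$. Use its densities as a trial state in eq. (8) for $L_1$. At $\mu=\mu_0(L_2)$, Theorem 1 gives

$$p_H(\mu;L_1)\ge\mu n_c-\epsilon(L_1)>\mu n_c-\epsilon(L_2)=p_Q(\mu).$$

Hadrons are thus strictly favored at this $\mu$ for $L_1$, so $\mu_0(L_1)>\mu_0(L_2)$. The pressures are ordered in the same way because $p_Q$ is increasing. For (b), exchange the two slopes and use the last statement of Theorem 1. ∎

Where the crossing is smooth, differentiating $p_H=p_Q$ gives the size of the effect:

$$\frac{d\mu_0}{dL}=-\frac{\mu_0}{\Delta\epsilon}\,\frac{\partial\epsilon}{\partial L}\bigg|_{n_c},\qquad\frac{dp_0}{dL}=n_Q\frac{d\mu_0}{dL}.\tag{13}$$

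Here $\Delta\epsilon=\mu_0(n_Q-n_c)$ is the energy density gap. Equation (13) is the standard Clausius–Clapeyron relation with $L$ in place of the temperature, and eqs. (9) and (11) supply its numerator. The correlation is strong when the transition is weakly first order, in line with the numerical findings of ref. [6].

The argument also applies to a mixed phase, either in the Gibbs construction or with a surface tension independent of $L$. Suppose that a mixed configuration is favored over pure quark matter at $(\mu,L_2)$, and that its hadronic regions have $n\ge1.2n_0$. Keep its geometry and densities fixed and lower $L$. By Theorem 1 its energy cannot increase, so pure quark matter remains disfavored.

Hence the chemical potential at the edge of the pure quark core cannot increase with $L$, provided the adjacent hadronic component has $n\ge1.2n_0$. The shift is suppressed by the factor $n_3^2$ when that component is nearly symmetric. This is consistent with the small shifts found in refs. [8,9].

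#### 3. The L3$\omega\rho$ model at large slope

Ref. [5] uses

$$C_\sigma=12.108\ {\rm fm}^2,\quad C_\omega=7.132\ {\rm fm}^2,\quad C=4.06\ {\rm fm}^2,\quad n_0=0.156\ {\rm fm}^{-3},$$

and $U=\kappa M_Ns^3/3+\lambda s^4/4$ with $\kappa=0.004138$ and $\lambda=-0.0039$. We take $M_N=939$ MeV, which reproduces the quoted binding energy.

Then $s_0=1.449$ fm$^{-1}$, $z=0.159$, $\gamma_0=0.9287$ and $A_0=0.00384$ fm$^{-2}$. The function $V''$ is concave. In fm$^{-2}$ it equals 0.083, 0.115 and 0.005 at $s=0$, $s_0$ and $M_N$. So (H1) and (H2) hold, and (H3) holds for $L\ge26$ MeV, which we assume from now on.

Equation (5) becomes $L\simeq(92+7.68\xi+0.39\xi^2)$ MeV, with $\xi$ in fm$^2$. It reproduces the couplings of ref. [5] to within 0.02 fm$^2$ in $C_\rho$.

**The reported transition points.** For $L=116$ MeV, Table III of ref. [5] lists $(\mu_0,p_0)=(996,0.92)$ and $(1004,1.3)$, in MeV and MeV/fm$^3$, with $n_c\ge0.60n_0$. Both points must lie on the same hadronic curve. The relation $dp=n\,d\mu$ requires a pressure difference above 0.65 MeV/fm$^3$, even allowing for rounding. The listed difference is about 0.4 MeV/fm$^3$. The rows with $L\le92$ MeV pass this test.

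The first point also implies $\epsilon/n=\mu_0-p_0/n_c=986$ MeV at $n=0.094$ fm$^{-3}$. At this density, neutron matter with the trial fields $s=1$ fm$^{-1}$ and $d=0.25$ fm$^{-1}$ already has $\epsilon/n<945$ MeV. The listed point is therefore not the ground state of the model. We now derive bounds that replace it.

**Lower bound on the hadronic pressure.** For $\Lambda=0$, any choice of $s$ and $d$ in eq. (3) bounds the energy from above. Table I gives two neutral trial states.

**Table I.** Trial states. Couplings are in fm$^2$, densities in fm$^{-3}$, fields in fm$^{-1}$, and energy terms in fm$^{-4}$.

| | $L=116$ MeV | $L\simeq165$ MeV |
|---|---|---|
| $C_\delta,\ C_\rho$ | 2.76, 13.48 | 7.2, 28.23 |
| $n_n,\ n_p$ | 0.208, 0.032 | 0.175, 0.025 |
| $n_e,\ n_\mu$ | 0.022, 0.010 | 0.018, 0.007 |
| $s,\ d$ | 1.98, 0.41 | 1.67, 0.90 |
| $K$ (neutrons) | 0.57342 | 0.44831 |
| $K$ (protons) | 0.10489 | 0.10124 |
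| $\epsilon_{\rm lep}$ | 0.02170 | 0.01586 |
| $V$ | 0.19786 | 0.13815 |
| $d^2/2C_\delta$ | 0.03045 | 0.05625 |
| $\max F$ | 0.25760 | 0.22204 |
| Total | 1.18592 | 0.98185 |
| Total in MeV/fm$^3$ | 234.01 | 193.75 |

Both states have $n>1.2n_0$, so Theorem 1 extends the energy bounds to every smaller slope. Rounding the energies upward also absorbs the rounding of the couplings. Equation (8) then gives, for all $\mu$,

$$p_H\ge0.24\,\mu-234.1\quad(L\le116\ {\rm MeV}),\tag{14}$$

$$p_H\ge0.20\,\mu-193.8\quad(L\le165\ {\rm MeV}),\tag{15}$$

with $\mu$ in MeV and $p_H$ in MeV/fm$^3$.

**Upper bound on the quark pressure.** The vector MIT model of refs. [5,14] has $B^{1/4}=158$ MeV and a strange quark mass of 95 MeV. Its interaction energy is $G_VJ^2/2$, where $J$ is the sum of the $u$ and $d$ densities plus 0.4 times the strange quark density.

For any $v$ we have $G_VJ^2/2\ge vJ-v^2/2G_V$. Dropping the neutrality constraint, the lepton energy and the light quark masses can only raise the pressure. Hence

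$$p_Q\le2P_0\Big(\frac\mu3-v\Big)+P_{95}\Big(\frac\mu3-0.4v\Big)+\frac{v^2}{2G_V}-B,\tag{16}$$

$$P_m(\nu)=\frac1{4\pi^2}\Big[\nu k\Big(\nu^2-\frac52m^2\Big)+\frac32m^4\ln\frac{\nu+k}m\Big],\qquad k=\sqrt{\nu^2-m^2}.$$

The right side of eq. (16) is increasing and convex in $\mu$, and decreasing in $G_V$. With $v=60$ MeV it takes the values in Table II.

**Table II.** Pressure bounds in MeV/fm$^3$.

| $\mu$ (MeV) | $G_V$ (fm$^2$) | Eq. (16) | Eq. (14) | Eq. (15) |
|---|---|---|---|---|
| 980 | 0.38 | −3.23 | 1.1 | 2.2 |
| 1032 | 0.38 | 12.28 | – | 12.6 |
| 1045 | 0.38 | 16.63 | 16.7 | – |
| 1055 | 0.40 | 18.91 | 19.1 | – |

Below 980 MeV we have $p_Q<0\le p_H$. Above it, a convex function that lies below a line at two points lies below it in between. Quark matter is therefore disfavored at all chemical potentials up to the listed ones:

$$\begin{aligned}L\le116\ {\rm MeV},\ G_V\ge0.38\ {\rm fm}^2:&\quad\mu_0>1045\ {\rm MeV},\quad p_0>16.7\ {\rm MeV/fm^3};\\L\le116\ {\rm MeV},\ G_V\ge0.40\ {\rm fm}^2:&\quad\mu_0>1055\ {\rm MeV},\quad p_0>19.1\ {\rm MeV/fm^3};\\L\le165\ {\rm MeV},\ G_V\ge0.38\ {\rm fm}^2:&\quad\mu_0>1032\ {\rm MeV},\quad p_0>12.6\ {\rm MeV/fm^3}.\end{aligned}\tag{17}$$

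**The transition density.** We now show that $n_c>1.2n_0$ for $0\le C_\delta\le2.76$ fm$^2$. Suppose that $n\le1.2n_0=0.1872$ fm$^{-3}$. All quantities in this argument are in powers of fm.

Equation (6) gives $V'(s)\le n$ and $d\le C_\delta n$. Hence $s\le1.78$, $m\ge2.978$ and $m-d\ge2.461$.

The Jensen bound then gives $V'(s)\ge0.873n$. Since $V'(s)/s\le0.1053$ on $[0,1.78]$, it follows that $s\ge8.29n$.

In eq. (7), the bracket is at most $\tfrac35n\,k(n)^2/(m-d)^3<0.0237$. By eq. (2), the first integral is at least $0.904n_3$. Thus $d\ge0.848q$, where $q=C_\delta n_3\le2.76n$.

Using $C_\rho/4\le1.015+0.863C_\delta$, we obtain

$$\begin{aligned}\mu_n&=\sqrt{k(n_n)^2+(m-d)^2}+C_\omega n+\tfrac14C_\rho n_3\\&\le\sqrt{k(n)^2+(M_N-8.29n-0.848q)^2}+8.147n+0.863q\\&\le\sqrt{k(n)^2+(M_N-10.63n)^2}+10.53n .\end{aligned}$$

The last step holds because the middle expression increases with $q$. The final expression has derivative at least $k^2/(3nE)-0.1>0$, where $E$ denotes the square root. At $n=1.2n_0$ it is below 1038 MeV. Since $\mu_0>1045$ MeV, the transition occurs above $1.2n_0$.

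Theorem 2 therefore applies, and bounds $\mu_0$ and $p_0$ from above by their values at $L=92$ MeV. Table III collects the results.

**Table III.** The transition in the model of ref. [5]. Chemical potentials are in MeV and pressures in MeV/fm$^3$. The intervals hold for all $92<L\le116$ MeV. Their upper ends are the $L=92$ MeV values tabulated in ref. [5].

| $G_V$ (fm$^2$) | Ref. [5] at $L=116$ MeV: $\mu_0,\ p_0,\ n_c/n_0$ | $\mu_0$ | $p_0$ | $n_c/n_0$ |
|---|---|---|---|---|
| 0.38 | 996, 0.92, 0.60 | 1045–1067 | 16.7–24.2 | $>1.2$ |
| 0.40 | 1000, 1.1, 0.63 | 1055–1091 | 19.1–31.8 | $>1.2$ |
| 0.42 | 1004, 1.3, 0.66 | 1055–1127 | 19.1–44.0 | $>1.2$ |

All nine entries of ref. [5] with $L\ge100$ MeV have $\mu_0\le1027$ MeV and are excluded. That work argued against large slopes and the $\delta$ meson because of transitions below saturation and values of $\mu_0$ below 1050 MeV. The former do not occur. The latter do not occur for $G_V\ge0.40$ fm$^2$, and for $G_V=0.38$ fm$^2$ any shortfall is less than 5 MeV.

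### B. Macroscopic results

At fixed central pressure, the solution of the Tolman–Oppenheimer–Volkoff (TOV) equations inside the quark core does not depend on $L$. It ends where $p=p_0$. Under the hypothesis of Theorem 2(a), both the mass $M_Q$ and the radius of the core therefore increase with $L$.

To limit the core fraction, we bound the mass of the hadronic envelope from below. Refs. [15,16] approximate the crust in terms of the pressure and chemical potential at its base. We use the same variables to obtain an inequality that does not require the envelope to be thin or light.

We set $G=c=1$. The star is static and made of cold matter in equilibrium, with surface chemical potential at least $\mu_s=930$ MeV.

**Theorem 3.** *Consider a star of mass $M$ and radius $R\ge R_1>2M$. Suppose that the layer $0\le p\le p_1$ contains no quark matter and satisfies $p\ge n_t\mu-\epsilon_t$, with positive constants $n_t$ and $\epsilon_t$. For $0<M_1<M$, define*

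$$\theta(p)=\frac{\mu_sn_t}{p+\epsilon_t},\qquad b(p)=\frac{2M_1}{1-\theta^2(1-2M_1/R_1)},\qquad I=p_1\,\frac{4\pi\theta\,b^3(b-2M)}{M+4\pi R_1^3p}\bigg|_{p=p_1/2}.$$

*If $b(p_1)>2M$ and $I>M-M_1$, then $M_Q<M_1$.*

*Proof.* Suppose that $M_Q\ge M_1$. The enclosed mass then satisfies $M_1\le M_r\le M$ throughout the layer. The TOV equation and $dp=n\,d\mu$ give

$$-\frac{d\ln\mu}{dr}=\frac{M_r+4\pi r^3p}{r(r-2M_r)}\ge\frac{M_1}{r(r-2M_1)} .$$

Integrate from $r$ to $R$ and use $\theta\le\mu_s/\mu$. This yields

$$1-\frac{2M_1}{r}\ge\theta^2\Big(1-\frac{2M_1}{R_1}\Big),$$

which is $r\ge b(p)$. Also $b\le R_1$, because $\theta\le1$.

The energy per baryon increases inward from its surface value, so $\epsilon/(\epsilon+p)\ge\mu_s/\mu\ge\theta$. Therefore

$$-\frac{dM_r}{dp}=\frac\epsilon{\epsilon+p}\,\frac{4\pi r^3(r-2M_r)}{M_r+4\pi r^3p}\ge\frac{4\pi\theta\,b^3(b-2M)}{M+4\pi R_1^3p}.$$

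The functions $\theta$, $b$, $b-2M$ and $(M+4\pi R_1^3p)^{-1}$ are positive, decreasing and convex in $p$. The right side is a product of such functions and is therefore convex. Its integral over $[0,p_1]$ is at least the midpoint value $I$. Hence $M_Q\le M-I<M_1$, a contradiction. ∎

Equations (14), (15) and (17) supply the hypotheses. A thermodynamically consistent crust respects these bounds, since nonuniform matter appears only where it raises the pressure at given $\mu$.

Table IV gives the results. We use $M_\odot=1.4766$ km and 1 MeV/fm$^3=1.3238\times10^{-6}$ km$^{-2}$. The pressure $p_1$ is 16.7 MeV/fm$^3$ for $L\le116$ MeV and 12.6 MeV/fm$^3$ for $L\le165$ MeV. In every row $b(p_1)>2M$.

**Table IV.** Upper bounds $M_Q/M<f$. Each row takes $M_1=fM$ and verifies $I/M>1-f$.

| Star | $L$ (MeV) | $M/M_\odot$ | $R_1$ (km) | $b(p_1/2)$ (km) | $I/M$ | $f$ |
|---|---|---|---|---|---|---|
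| PSR J0740+6620 [17] | $\le116$ | 2.15 | 11.41 | 9.96 | 0.085 | 0.92 |
| PSR J0740+6620 [17] | $\le165$ | 2.15 | 11.41 | 10.13 | 0.072 | 0.93 |
| PSR J0740+6620, radius from [18] | $\le116$ | 2.15 | 11.00 | 9.72 | 0.074 | 0.93 |
| Canonical star, radius limit of [5] | $\le116$ | 1.40 | 11.52 | 8.59 | 0.153 | 0.86 |
| The 99% star of [5] | $\le116$ | 2.01 | 10.35 | 9.16 | 0.068 | 0.94 |

The first three rows hold over the whole measured interval $2.01\le M/M_\odot\le2.15$. At fixed $f$,

$$\frac{d\ln b}{d\ln M}=\frac{1-\theta^2}{1-\theta^2(1-2M_1/R_1)}<0.28$$

in this interval. Both $b^3/M$ and $b-2M$ then decrease with $M$, so the largest mass is the least favorable case.

The quark model enters Table IV only through the absence of quarks below $p_1$. For these hadronic models, the table therefore applies to any quark EoS that first appears above 1045 MeV. This includes the whole range $1050<\mu_0<1400$ MeV adopted in ref. [5]. The 81% core found there for $L=92$ MeV is compatible with Table IV, while the 99% core is not.

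## IV. Conclusions

We have studied analytically how the symmetry energy slope controls deconfinement. The main results are:

- Under (H1)–(H3), the energy of asymmetric matter increases with $L$ at all densities $n\ge1.2n_0$, for any strength of the $\delta$ coupling. The threshold cannot be lowered below $1.17n_0$ in this class of models.
- For every quark EoS, $\mu_0$ and $p_0$ decrease with $L$ when $n_c\ge1.2n_0$. On the $\omega\rho$ branch they increase with $L$ when $n_c<n_0$. The ordering extends to the edge of the pure quark core in the presence of a mixed phase.
- In the model of ref. [5], $\mu_0>1045$ MeV and $p_0>16.7$ MeV/fm$^3$ for $26\le L\le116$ MeV. The transition points reported for $L\ge100$ MeV are excluded, so the stellar models built on them need to be recomputed.
- For PSR J0740+6620 with $R\ge11.41$ km, the quark core in this model holds less than 92% of the mass. The limit is 93% for slopes up to 165 MeV.

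The mass limits are upper bounds, and we do not claim that they are attained. We have not proved monotonicity for the onset of a mixed phase, or for the core fraction of the maximum-mass star. Hyperons and $\omega$ self-interactions are not included.
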